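\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Symplectic bundles and the volume condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ham}{Ham}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ttheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
We ask which cohomology classes on the total space of a symplectic bundle contain a symplectic form extending the forms on the fibres, and show in two settings that positivity of the volume suffices. On a product of surfaces of genera $g$ and $h>2g$, a class contains a symplectic form that is positive on the fibres of both projections if and only if its square and its two areas are positive. For arbitrary genera this holds off a countable union of quadrics. For an arbitrary symplectic bundle over a closed oriented manifold of even dimension, every extension class of positive volume whose fibre integrals are non-zero contains a compatible symplectic form after a base change of positive degree. The first proof rests on the arithmetic of skew forms, the second on theorems of Banyaga and of Galatius and Randal-Williams.
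\end{abstract}

\maketitle

\section{Introduction}

Let $F\to P\overset{p}{\to}B$ be a smooth bundle whose fibre $(F,\omega)$ is a closed, connected symplectic manifold of dimension $2k$ and whose structure group preserves $\omega$. The base is a compact, connected manifold, possibly with boundary. A $2$-form on $P$ is \emph{compatible} if it restricts to the given form on every fibre, and $a\in H^2(P;\R)$ is an \emph{extension class} if it restricts to $[\omega]$. The starting point of the subject is the following result (\cite{Th}, \cite[Chapter 6]{MS}).

\begin{ttheorem}[Thurston]
Every extension class $a$ contains a closed compatible form. If $(B,\beta)$ is closed and symplectic, then $a+t\,p^*[\beta]$ contains a compatible symplectic form for all sufficiently large $t$.
\end{ttheorem}

For torus bundles over surfaces, Kahn \cite{Ka} showed that an extension class exists exactly when the characteristic class of the bundle is torsion. He then obtained non-degeneracy from Thurston's theorem. That step is our subject: \emph{which extension classes contain a compatible symplectic form?} Thurston's argument needs a symplectic base, and it gives no useful bound on $t$. The evident necessary condition, for closed $P$, is that the top power of the class be non-zero. After a choice of orientation this says that the volume is positive.

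For $T^2$-bundles over $T^2$ the symplectic classes were found by Geiges \cite{Ge}, and for products of a torus and a surface by Dorfmeister and Li \cite{DL}. As far as we know, there has been no such answer when fibre and base are both hyperbolic surfaces, even for the trivial bundle. The total space is then of general type, and Dr\u{a}ghici \cite{Dr} observed that K\"ahler classes do not exhaust the symplectic ones. T.-J.~Li \cite{Li} has conjectured that on a minimal K\"ahler surface with $p_g>0$ every class with $a^2>0$ and $K\cdot a\neq0$ is symplectic.

\subsection{The results}

Let $\Sigma$ and $\Sigma'$ be closed, oriented, connected surfaces of genera $1\le g\le h$. A class $a\in H^2(\Sigma\times\Sigma';\R)$ has three K\"unneth components: its areas $A$ on $\Sigma$ and $A'$ on $\Sigma'$, and its mixed part $c\in H^1(\Sigma;\R)\otimes H^1(\Sigma';\R)$. We call a symplectic form \emph{bicompatible} if it induces the product orientation and is positive on the fibres of both projections. The class of such a form satisfies
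\begin{equation}\label{E:cone}
A>0,\qquad A'>0,\qquad a^2>0 .
\end{equation}

\begin{theorem}\label{T:product}
If $h>2g$, then a class on $\Sigma\times\Sigma'$ contains a bicompatible symplectic form if and only if it satisfies \eqref{E:cone}. The same holds
\begin{enumerate}
\item[(a)] for $h>g$, whenever $c$ is a real multiple of a rational class;
\item[(b)] for all $g$ and $h$, whenever $c$ lies outside a certain countable union of quadric hypersurfaces.
\end{enumerate}
\end{theorem}

Thus, for $h>2g$, Li's conjecture holds for all classes that are positive on the two factors.

For general bundles the volume condition is not sufficient (Example~\ref{X:ruled}). We show that the further obstructions disappear when the base is replaced by a manifold that dominates it. For a smooth map $f:N\to B$, write $P_f\to N$ for the induced bundle and $a_f$ for the induced class. Integration along the fibres gives classes
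\[
s_j(a)=p_!(a^{k+j})\in H^{2j}(B;\R).
\]
A \emph{tower of height $n$} is a manifold $N=N_n$ with a sequence of smooth bundles $N_n\to N_{n-1}\to\dots\to N_0=\mathrm{pt}$ whose fibres are closed, oriented, connected surfaces of positive genus. It is closed, oriented and aspherical.

\begin{theorem}\label{T:general}
Let $a$ be an extension class of a symplectic bundle over $B$, let $n\ge1$, and let $z\in H_{2n}(B;\Q)$. Suppose that
\[
\langle s_n(a),z\rangle>0\qquad\text{and}\qquad s_j(a)\ne0\quad\text{for }1\le j<n .
\]
Then there are a tower $N$ of height $n$ and a map $f:N\to B$ such that $f_*[N]$ is a positive multiple of $z$ and $a_f$ contains a compatible symplectic form.
\end{theorem}

When $B$ is closed and oriented and $z=[B]$, the first hypothesis is the volume condition $\int_Pa^{k+n}>0$, and $f$ has positive degree. The base need not be symplectic, the class need not be rational, and nothing is added to it. The next two corollaries concern this case, with $\dim B=2n$. They are proved in \S\ref{S:cor}.

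\begin{corollary}\label{C:threshold}
Let $a$ be an extension class, and let $b\in H^2(B;\R)$ satisfy $b^n\ne0$. For all but at most $n(n+1)/2$ real numbers $t$, the class $a+t\,p^*b$ contains a compatible symplectic form after a base change of non-zero degree.
\end{corollary}

The \emph{characteristic numbers} of $(P,a)$ are the integrals over $P$ of monomials in $a$, the vertical Chern classes, and classes pulled back from $B$. Up to a common positive factor, these numbers obey no inequality beyond the volume condition.

\begin{corollary}\label{C:numbers}
Suppose only that $\int_Pa^{k+n}>0$. Then there are a tower $N$, a map $f:N\to B$ of positive degree, and a compatible symplectic form $\Omega$ on $P_f$ such that each characteristic number of $(P_f,[\Omega])$ formed with classes from $B$ is $\deg f$ times the corresponding number of $(P,a)$.
\end{corollary}

\begin{example}\label{X:mixed}
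Let $g=2$. In terms of symplectic bases $x_i,y_i$ of $H^1(\Sigma;\Z)$ and $x_i',y_i'$ of $H^1(\Sigma';\Z)$, put
\[
c=x_1\times x_1'+y_1\times y_1'+x_2\times x_2'-y_2\times y_2' .
\]
Then $a^2=2AA'$. Gluing linear forms on four-tori according to these bases requires $AA'>1$. For $h\ge3$, Theorem~\ref{T:product}(a) gives a form for all positive $A,A'$. For $h=2$ our method does not reach the range $AA'\le1$.
\end{example}

\begin{example}\label{X:ruled}
View the one-point blow-up of $\mathbb{C}P^2$ as a sphere bundle over $S^2$, and let $a$ be dual to a line. This class has positive square and positive area on the fibre. It is not symplectic, since it vanishes on the exceptional class. So the base change in Theorem~\ref{T:general} cannot be omitted.
\end{example}

\begin{remark}
We do not prove Li's conjecture for products in full. It predicts symplectic classes with $AA'\le0$, which we do not treat, and for $g\le h\le2g$ a null set of the classes \eqref{E:cone} remains open. The hypothesis $s_j(a)\neq0$ in Theorem~\ref{T:general} excludes some of Weinstein's fat bundles \cite{We}, such as those over $S^4$; these are covered only by Corollary~\ref{C:numbers}.
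\end{remark}

Several ideas below have precedents. Mapping class groups were used to move symplectic classes by Entov and Verbitsky \cite{EV}. Splitting a pair of classes on a surface into handles of positive area is familiar from the theory of periods of abelian differentials \cite{Ha,McM,CDF}, and the rank two case of Theorem~\ref{T:tight} belongs to that circle of results. Removing curvature by adding handles to a two-dimensional base goes back to Polterovich \cite{Po}, Entov \cite{En}, and Kotschick and Morita \cite{KM}; the case $n=1$ of Theorem~\ref{T:general} is a version of their argument. Fine and Panov \cite{FP} proved that every closed, oriented manifold of even dimension is dominated by a symplectic one. Their method is different, and it involves neither a given bundle nor a given class.

\subsection{Reformulating non-degeneracy}\label{s:curv}

Let $\tau$ be a closed compatible form. The $\tau$-orthogonal complements of the fibres form a connection with symplectic parallel transport. For $x\in P$, the restriction of $\tau$ to the horizontal space at $x$ is a $2$-form $R_\tau(x)$ on $T_{p(x)}B$, which we call the \emph{curvature}. We use the following standard facts \cite[Chapter 6]{MS}.
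\begin{enumerate}
\item[(R1)] The form $\tau$ is symplectic if and only if each $R_\tau(x)$ is non-degenerate.
\item[(R2)] Curvature is natural under base change, and $R_{\tau+p^*\nu}=R_\tau+\nu$ for every closed $2$-form $\nu$ on $B$.
\item[(R3)] The Hamiltonian connections on $U\times F$ are given by the forms $\omega+dH$, where $H$ is a $1$-form on $U$ with values in the functions on $F$ of mean zero. The curvature of such a form has mean zero on each fibre, and it vanishes if and only if the connection is flat.
\end{enumerate}
Over a surface, the problem is therefore to make $R_\tau$ positive at every point when only its average is known to be positive.

\section{An interpretation of Theorem \ref{T:product} in terms of skew forms}

\subsection{Tight forms}

Let $\Lambda$ be a free abelian group of rank $2r$ with a unimodular alternating form $J$, and let $Q$ be a real-valued alternating form on $\Lambda$. A symplectic basis $(\gamma_i,\delta_i)$ of $\Lambda$ determines \emph{diagonal entries} $e_i=Q(\gamma_i,\delta_i)$. Their sum $\tr Q$ is half the trace of the matrix $J^{-1}Q$, so it does not depend on the basis. Write $e^+=\max(e,0)$ and set
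\[
\|Q\|_+=\inf\sum_i e_i^+ ,
\]
the infimum being over all symplectic bases. Clearly $\|Q\|_+\ge(\tr Q)^+$. We call $Q$ \emph{tight} if equality holds. Equivalently, $\inf\sum|e_i|=|\tr Q|$, so $Q$ is tight if and only if $-Q$ is.

\begin{theorem}\label{T:tight}
The form $Q$ is tight in each of the following cases:
\begin{enumerate}
\item[(i)] its rank is less than $r$;
\item[(ii)] its rank is at most $2$;
\item[(iii)] it is degenerate and is a real multiple of a rational form;
\item[(iv)] its values on some two $J$-orthogonal pairs are linearly independent over $\Q$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{S:arith}. We apply the theorem twice, first on the fibre and then on the base.

\subsection{Closed $1$-forms on a surface}

\begin{lemma}\label{L:handles}
Let $(\gamma_i,\delta_i)$ be a symplectic basis of $H_1(\Sigma;\Z)$. The dual basis is represented by closed $1$-forms $\alpha_i,\beta_i$ such that $\alpha_i\wedge\beta_i\ge0$ and forms with different indices have disjoint supports.
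\end{lemma}

\begin{proof}
The mapping class group maps onto the integral symplectic group. Hence the pairs $(\gamma_i,\delta_i)$ are carried by disjoint one-holed tori. For each $i$, choose a smooth degree one map $\Sigma\to\R^2/\Z^2$ with non-negative Jacobian that is constant outside the interior of the $i$th torus and sends $\gamma_i,\delta_i$ to the standard basis. Pull back $dx$ and $dy$.
\end{proof}

Write $u\cdot v$ for the cup product pairing on $H^1(\Sigma;\R)$, and fix an area form $\sigma$ on $\Sigma$ of total area one.

\begin{lemma}\label{L:pair}
Let $u,v\in H^1(\Sigma;\R)$ and $\varepsilon>0$. Then $u$ and $v$ are represented by closed forms $\mu$ and $\nu$ with
\[
\mu\wedge\nu\le\bigl((u\cdot v)^++\varepsilon\bigr)\,\sigma .
\]
\end{lemma}

\begin{proof}
The form $Q(\gamma,\delta)=u(\gamma)v(\delta)-u(\delta)v(\gamma)$ on $H_1(\Sigma;\Z)$ has rank at most $2$ and trace $u\cdot v$. By Theorem~\ref{T:tight}(ii), there is a symplectic basis for which
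\[
\varepsilon':=(u\cdot v)^++\varepsilon-\sum e_i^+>0 .
\]
Represent $u$ and $v$ by linear combinations $\mu_0$ and $\nu_0$ of the forms in Lemma~\ref{L:handles}. Then
\[
\mu_0\wedge\nu_0=\sum e_i\,\alpha_i\wedge\beta_i\ \le\ \rho:=\sum e_i^+\alpha_i\wedge\beta_i+\varepsilon'\sigma .
\]
The form $\rho$ is an area form of total area $(u\cdot v)^++\varepsilon$. By Moser's theorem, there is a diffeomorphism $\phi$ isotopic to the identity with $\phi^*\rho=((u\cdot v)^++\varepsilon)\sigma$. Take $\mu=\phi^*\mu_0$ and $\nu=\phi^*\nu_0$.
\end{proof}

The basis used here depends on the pair $(u,v)$, while $\sigma$ does not. This will let us use a different splitting of the fibre over each handle of the base.

\subsection{Construction of the symplectic form}

Regard the mixed part $c$ as a homomorphism $H_1(\Sigma';\Z)\to H^1(\Sigma;\R)$, and define an alternating form on $H_1(\Sigma';\Z)$ by
\[
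Q_c(\gamma,\delta)=c(\gamma)\cdot c(\delta).
\]
Its rank is at most $2g$.

\begin{prop}\label{P:construct}
We have $a^2=2(AA'-\tr Q_c)$. If $A>0$ and $AA'>\|Q_c\|_+$, then $a$ contains a bicompatible symplectic form.
\end{prop}

\begin{proof}
Take a symplectic basis $(\gamma_i,\delta_i)$ of $H_1(\Sigma';\Z)$, with diagonal entries $e_i$ for $Q_c$ and with forms $\alpha_i,\beta_i$ on $\Sigma'$ as in Lemma~\ref{L:handles}. Let $\mu_i,\nu_i$ be closed forms on $\Sigma$ representing $c(\gamma_i),c(\delta_i)$, and let $\sigma'$ be a $2$-form on $\Sigma'$ of integral $A'$. The closed form
\[
\Omega=A\sigma+\sigma'+\sum_{i=1}^h(\mu_i\wedge\alpha_i+\nu_i\wedge\beta_i)
\]
represents $a$. Since the supports of the pairs $\alpha_i,\beta_i$ are disjoint,
\begin{equation}\label{E:square}
\tfrac12\,\Omega^2=A\,\sigma\wedge\sigma'-\sum_i(\mu_i\wedge\nu_i)\wedge(\alpha_i\wedge\beta_i).
\end{equation}
Integration gives the first assertion.

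For the second, choose the basis and $\varepsilon>0$ so that $\sum(e_i^++\varepsilon)<AA'$. By Lemma~\ref{L:pair}, we may arrange that $\mu_i\wedge\nu_i\le(e_i^++\varepsilon)\sigma$ for each $i$. Let $\sigma''$ be an area form on $\Sigma'$ of total area $A'-A^{-1}\sum(e_i^++\varepsilon)$, and put
\[
\sigma'=\sigma''+A^{-1}\sum_i(e_i^++\varepsilon)\,\alpha_i\wedge\beta_i .
\]
Then \eqref{E:square} gives $\frac12\Omega^2\ge A\,\sigma\wedge\sigma''>0$. The restrictions of $\Omega$ to the fibres of the two projections are the area forms $A\sigma$ and $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:product}]
The conditions \eqref{E:cone} say that $A>0$ and $AA'>(\tr Q_c)^+$. By Proposition~\ref{P:construct}, it suffices to check that $Q_c$ is tight.

If $h>2g$, this follows from Theorem~\ref{T:tight}(i). In case (a), the form $Q_c$ is degenerate and is a real multiple of a rational form, so (iii) applies. In case (b) we may assume $h\ge2$, since every form is tight when $h=1$. Fix a symplectic basis of $H_1(\Sigma';\Z)$. For integers $(l,l')\ne(0,0)$, the expression
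\[
l\,Q_c(\gamma_1,\gamma_2)+l'\,Q_c(\gamma_1,\delta_2)
\]
is a non-zero quadratic polynomial in $c$. Off the zero sets of these polynomials, (iv) applies.
\end{proof}

\section{Proof of Theorem \ref{T:tight}}\label{S:arith}

We show that the only obstruction to tightness is a congruence.

\begin{prop}\label{P:congruence}
If $Q$ is not tight, then $Q=qJ+dQ'$, where $Q'$ is integer-valued, $q$ and $d$ are values of $Q$, and
\[
d>0,\qquad q/d\notin\Z,\qquad |\tr Q|<(r-1)d .
\]
\end{prop}

\begin{proof}
Necessarily $r\ge2$, and we may assume that $\tr Q\ge0$. Suppose that $Q$ vanished on all $J$-orthogonal pairs. Evaluating it on $(\gamma_i+\gamma_j,\delta_i-\delta_j)$ would give $e_i=e_j$, and $Q$ would be tight. So we may define
\[
m=\inf\{\,|Q(x,y)| : J(x,y)=0,\ Q(x,y)\ne0\,\}.
\]

\smallskip
\noindent\emph{Step (a): shearing.} Suppose that $J(x,y)=0$, that $Q(x,y)=d>0$, and that $x,y$ span a direct summand of $\Lambda$. We claim that there is a symplectic basis with
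\begin{equation}\label{E:small}
0\le e_j<d\qquad(2\le j\le r).
\end{equation}
Start with a symplectic basis in which $\gamma_1=x$ and $\gamma_2=y$. Add multiples of $\gamma_2$ to $\gamma_3,\dots,\gamma_r$, making the compensating change in $\delta_2$, so that
\[
d_j:=Q(\gamma_1,\gamma_j)\in(0,d]\qquad(2\le j\le r).
\]
For any integers $l_j$, the substitution
\[
\delta_1\mapsto\delta_1+\sum_{j\ge2}l_j\gamma_j,\qquad \delta_j\mapsto\delta_j+l_j\gamma_1\quad(j\ge2)
\]
is symplectic. It replaces $e_j$ by $e_j-l_jd_j$ for $j\ge2$, which proves the claim.

In a basis satisfying \eqref{E:small} we must have $e_1<0$, since $Q$ is not tight. Therefore
\begin{equation}\label{E:bound}
\tr Q<\|Q\|_+\le\sum_{j\ge2}e_j<(r-1)d .
\end{equation}
Replacing a $J$-orthogonal pair by a basis of the saturation of its span preserves orthogonality, and it divides $|Q(x,y)|$ by the index. Since $\|Q\|_+>0$, it follows from \eqref{E:bound} that $m>0$.

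\smallskip
\noindent\emph{Step (b): the congruence.} Fix a value $d$ of $Q$ on a $J$-orthogonal pair with $m\le d<2m$. Call $y$ a \emph{partner} of $x$ if $J(x,y)=0$ and $Q(x,y)=d$. In that case $x,y$ span a direct summand, because otherwise the saturation would give a non-zero value at most $d/2<m$.

Suppose that $x$ has a partner, and let $x^\perp$ be the kernel of the surjection $J(x,\cdot):\Lambda\to\Z$. The subgroup $Q(x,x^\perp)$ of $\R$ contains $d$ and has no element in $(0,d/2]$, so it equals $d\Z$. Hence there is a unique $q_x\in\R/d\Z$ with
\[
Q(x,\cdot)\equiv q_xJ(x,\cdot)\pmod d .
\]
If $y$ is a partner of $x$, then $y$ and $x+y$ also have partners, namely $-x$ and $y$. The functionals $J(x,\cdot)$ and $J(y,\cdot)$ are part of a basis of the dual lattice, so $q_x=q_{x+y}=q_y$.

Now fix such a pair $x,y$, and let $q$ be a value of $Q$ representing $q_x$. The partners of $x$ generate $x^\perp$: if $w\in x^\perp$ and $Q(x,w)=ld$, then $w+(1-l)y$ is a partner. It follows that $(Q-qJ)(w,\cdot)\equiv0\pmod d$ for every $w\in x^\perp$. Since $\Lambda/x^\perp$ is cyclic and $Q-qJ$ is alternating, $Q-qJ$ vanishes identically modulo $d$. Thus $Q=qJ+dQ'$ with $Q'$ integer-valued.

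\smallskip
\noindent\emph{Step (c).} Apply Step (a) to this pair. Then \eqref{E:bound} gives the bound on $\tr Q$. If $q/d$ were an integer, then \eqref{E:small} would force $e_j=0$ for all $j\ge2$, and $Q$ would be tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tight}]
Suppose that $Q$ is not tight, and write it as in Proposition~\ref{P:congruence}. Its values on $J$-orthogonal pairs lie in $d\Z$, which rules out (iv).

In the other three cases $Q$ is degenerate, since $r\ge2$. Put $\theta=-q/d$, so that $Q=d(Q'-\theta J)$. Then $\theta$ is an eigenvalue of the integer matrix $J^{-1}Q'$, and its eigenspace is the real kernel of $Q$. Thus $\theta$ is an algebraic integer not in $\Z$, and so it is irrational. This rules out (iii), since $q$ and $d$ are values of $Q$.

A Galois conjugate $\theta'\ne\theta$ has an eigenspace of the same dimension. Hence the kernel of $Q$ has dimension at most $r$. This rules out (i), and it rules out (ii) unless $r=2$.

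In the remaining case, the eigenvalues of $J^{-1}Q'$ are $\theta,\theta,\theta',\theta'$. So $\theta$ is a real quadratic integer, $(\theta-\theta')^2$ is a positive integer, and $|\tr Q|=d\,|\theta-\theta'|\ge d$. This contradicts $|\tr Q|<(r-1)d$.
\end{proof}

\section{Theorem \ref{T:general} when $n=1$}

We return to a general bundle $P\to B$. Fix a closed compatible form $\tau$ in the class $a$ and a point $b_0\in B$. We denote by $p$ the projection of any bundle induced from $P$, and by $f^*\tau$ the form induced on $P_f$.

\begin{ttheorem}[Banyaga \cite{Ba}]
For a closed, connected symplectic manifold $F$, the universal cover $G$ of $\Ham(F,\omega)$ is a perfect group.
\end{ttheorem}

We use this to make the curvature constant along each fibre.

\begin{prop}\label{P:flat}
Let $y\in H_2(B;\Z)$. There are a closed, oriented, connected surface $S$ of positive genus, a map $\varphi:S\to B$ with $\varphi_*[S]=y$, a $1$-form $\lambda$ on $P_\varphi$, and a $2$-form $\nu$ on $S$ with the following properties.
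\begin{enumerate}
\item[(i)] The form $\varphi^*\tau+d\lambda$ is compatible, and its curvature at $x$ is $\nu(p(x))$.
\item[(ii)] Over some disc $D_0\subset S$, the map $\varphi$ is constant with value $b_0$, and $\lambda$ and $\nu$ vanish.
\item[(iii)] $(k+1)\int_F\omega^k\cdot\int_S\nu=\langle s_1(a),y\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $y$ by a map $\varphi_0:S_0\to B$, where $S_0$ is connected and has positive genus. Choose a closed disc $D\subset S_0$ and a smaller concentric open disc $D'$. The complement of $D'$ deformation retracts to a graph. After a homotopy, therefore, $\varphi_0$ has rank at most one outside $D'$ and is constant with value $b_0$ on a disc $D_0$ disjoint from $D$. By (R2), the curvature of $\varphi_0^*\tau$ vanishes outside $D'$.

Trivialize the bundle over $D$ by parallel transport along radii. The radial vector field is then horizontal, so the homotopy formula for the radial contraction gives $\varphi_0^*\tau=\omega+dK$, where $K$ is a $1$-form on $D$ with values in $C^\infty(F)$. Write $K=H+\kappa$, where $H$ has mean zero and $\kappa$ is an ordinary $1$-form on $D$. By (R2) and (R3), the fibre mean of the curvature is $d\kappa$. Hence, on the annulus $D\setminus D'$, we have $d\kappa=0$ and the connection $H$ is flat. Its parallel transport around $\partial D$ is a path in $\Ham(F,\omega)$ and defines an element $\psi\in G$.

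Write $\psi$ as a product of commutators. This gives a flat principal $G$-bundle over a compact, connected, oriented surface $T$ with one boundary circle and with boundary holonomy $\psi$. Identify a collar of $\partial T$ with the annulus. Over the collar, the flat bundle is isomorphic to the trivial bundle with connection $H$. This trivialization extends over $T$, because $G$ is connected and simply connected. We obtain a flat connection $H'$ on $T\times F$, of mean zero, that equals $H$ near $\partial T$.

Let $\chi:T\to D$ be a smooth map that is the identity on the collar. Form $S$ from $S_0$ by replacing $D$ with $T$, and let $\varphi$ be $\varphi_0\circ\chi$ on $T$ and $\varphi_0$ elsewhere. Over $T$, put
\[
\lambda=H'-\chi^*H,\qquad \nu=\chi^*d\kappa .
\]
Both forms vanish near $\partial T$, and we extend them by zero. Over $T$ we have $\varphi^*\tau+d\lambda=\omega+dH'+p^*\nu$. This proves (i) and (ii). By (i),
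\[
(\varphi^*\tau+d\lambda)^{k+1}=(k+1)\,p^*\nu\wedge(\varphi^*\tau+d\lambda)^k ,
\]
and integration gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general} for $n=1$]
Apply the proposition to an integral class $y$ representing a positive multiple of $z$. By (iii), $\int_S\nu>0$. Choose an area form $\nu'$ on $S$ with the same integral. The compatible form $\varphi^*\tau+d\lambda+p^*(\nu'-\nu)$ lies in $a_\varphi$ and has curvature $\nu'$. It is symplectic by (R1).
\end{proof}

\section{Proof of Theorem \ref{T:general}}

The idea is to move two dimensions from the base into the fibre, and to repeat this until the base is a surface. The topological input is the next proposition, which is deduced from known results in Appendix~\ref{A:bundles}. By a \emph{marked surface bundle mapping to $B$} we mean the following data:
\begin{itemize}
\item a smooth bundle $\pi:E\to C$ over a compact, connected manifold, with closed, oriented, connected surface fibres;
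\item an orientation-preserving embedding $C\times D^2\subset E$ over $C$;
\item a smooth map $f:E\to B$ that sends $C\times D^2$ to $b_0$.
\end{itemize}

\begin{prop}\label{P:sweep}
Let $z_i$ be finitely many homogeneous classes in $H_*(B;\Q)$, each of degree at least $3$. There are a marked surface bundle mapping to $B$ and classes $y_i\in H_*(C;\Q)$ such that
\[
\langle\pi_!f^*x,y_i\rangle=\langle x,z_i\rangle\qquad\text{for all }x\in H^*(B;\R).
\]
\end{prop}

\subsection{Adding area along the fibres}

\begin{prop}\label{P:area}
Suppose that $s_1(a)\ne0$, and let $(\pi,f)$ be a marked surface bundle mapping to $B$. There are a surface bundle $\pi':E'\to C$, with connected fibres of positive genus, and a map $f':E'\to B$ such that
\begin{enumerate}
\item[(i)] $\pi'_!f'^*x=\pi_!f^*x$ for every class $x$ of degree at least $3$;
\item[(ii)] $a_{f'}$ contains a closed compatible form whose curvature is positive on the tangent planes of the fibres of $\pi'$.
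\end{enumerate}
\end{prop}

\begin{proof}
Choose $y\in H_2(B;\Z)$ with $\langle s_1(a),y\rangle>0$. Let $S,\varphi,\lambda,\nu$ be given by Proposition~\ref{P:flat}, and put $v=\int_S\nu>0$.

Choose a smooth family $\mu$ of area forms on the fibres of $\pi$. By compactness, after multiplying $\mu$ by a constant, we have
\begin{equation}\label{E:lower}
R_{f^*\tau}+\mu>0\quad\text{along the fibres of }\pi,
\end{equation}
at every point of $P_f$. Choose an integer $m$ such that $mv$ exceeds the $\mu$-area of every fibre.

Form $E'$ by taking the fibrewise connected sum of $E$ with $m$ copies of $C\times S$. The sums are taken along disjoint discs in the interior of $D^2$ and along a disc in the interior of $D_0$. The maps $f$ and $\varphi$ are constant near these discs, so they combine to give $f':E'\to B$. The class $\pi'_!f'^*x$ is the sum of $\pi_!f^*x$ and $m$ times the fibre integral of $\varphi^*x$ over $C\times S\to C$. Since $\varphi^*x=0$ in degrees at least $3$, (i) follows.

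By Proposition~\ref{P:flat}(ii), the pullbacks of $\lambda$ and $\nu$ to the $m$ copies extend by zero. Let $\tilde\lambda$ on $P_{f'}$ and $\tilde\nu$ on $E'$ be their sums, and put
\[
\tau_1=f'^*\tau+d\tilde\lambda .
\]
This is a closed compatible form in $a_{f'}$. Let $E_0$ be the complement of $C\times\operatorname{int}D^2$ in $E$, regarded as a subset of $E'$. Along the fibres of $\pi'$, the difference $R_{\tau_1}-\tilde\nu$ equals $R_{f^*\tau}$ over $E_0$ and vanishes elsewhere.

By the choice of $m$, the restriction of $\mu$ to $E_0$ extends to a smooth family $\mu'$ of area forms on the fibres of $\pi'$, each of total area $mv$. Then $\mu'-\tilde\nu$ is exact on each fibre. Hodge theory on the fibres gives a smooth family of primitives, which we extend to a $1$-form $\zeta$ on $E'$. The form
\[
\tau'=\tau_1+p^*d\zeta
\]
is closed and compatible, and it lies in $a_{f'}$. Along the fibres of $\pi'$ its curvature is $R_{\tau_1}-\tilde\nu+\mu'$. This is positive by \eqref{E:lower}.
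\end{proof}

\subsection{The induction}

We prove the theorem by induction on $n$, for all symplectic bundles at once. Let $n\ge2$. Put $z_n=z$, and for $2\le j<n$ choose $z_j\in H_{2j}(B;\Q)$ with $\langle s_j(a),z_j\rangle\ne0$. Apply Proposition~\ref{P:sweep} to $z_2,\dots,z_n$, and then apply Proposition~\ref{P:area}. We obtain $\pi':E'\to C$, a map $f'$, a form $\tau'$, and classes $y_j\in H_{2j-2}(C;\Q)$ with
\begin{equation}\label{E:sweep}
\langle\pi'_!f'^*x,y_j\rangle=\langle x,z_j\rangle\qquad\text{for }x\in H^{2j}(B;\R).
\end{equation}

Consider the composite bundle
\[
P_{f'}\longrightarrow E'\longrightarrow C .
\]
Its fibres are $F$-bundles over surfaces, so they are closed and connected, of dimension $2k+2$. By (R1) and Proposition~\ref{P:area}(ii), the closed form $\tau'$ is symplectic on each of them and induces its natural orientation. Parallel transport for $\tau'$ makes $P_{f'}\to C$ a symplectic bundle with extension class $a_{f'}$. Its fibre integrals are
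\[
\tilde s_{j-1}=\pi'_!\,p_!\bigl(a_{f'}^{\,(k+1)+(j-1)}\bigr)=\pi'_!f'^*s_j(a).
\]
By \eqref{E:sweep}, the classes $\tilde s_1,\dots,\tilde s_{n-1}$ are non-zero, and $\langle\tilde s_{n-1},y_n\rangle>0$.

The inductive hypothesis now applies to this bundle. It gives a tower $N'$ of height $n-1$, a map $e:N'\to C$ with $e_*[N']=ty_n$ for some $t>0$, and a symplectic form $\Omega$ on $e^*P_{f'}$. The form $\Omega$ lies in the class induced by $a_{f'}$ and agrees with $\tau'$ on the fibres over $N'$.

Put $N=e^*E'$. This is a tower of height $n$. Let $f:N\to B$ be the map induced by $f'$. Then $e^*P_{f'}=P_f$ and $[\Omega]=a_f$. Each fibre of $P_f\to N$ lies in a fibre of $P_f\to N'$, and $\tau'$ is compatible, so $\Omega$ is compatible. Finally, for every $x\in H^{2n}(B;\R)$,
\[
\langle x,f_*[N]\rangle=\langle\pi'_!f'^*x,e_*[N']\rangle=t\langle x,z\rangle .
\]
Hence $f_*[N]=tz$, and Theorem~\ref{T:general} is proved.\qed

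\section{Proofs of the corollaries}\label{S:cor}

\begin{proof}[Proof of Corollary~\ref{C:threshold}]
For $1\le j\le n$, the class $s_j(a+t\,p^*b)$ is a polynomial of degree $j$ in $t$. Its leading coefficient is
\[
\binom{k+j}{j}\Bigl(\int_F\omega^k\Bigr)b^j\ne0 ,
\]
so it vanishes for at most $j$ values of $t$. Discard these values for $j=1,\dots,n$. For any remaining $t$, Theorem~\ref{T:general} applies with $z=[B]$ or with $z=-[B]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:numbers}]
Pull the bundle back to $B\times\mathbb{C}P^n$, and let $u$ be a generator of $H^2(\mathbb{C}P^n;\Z)$. For $j\le n$, the class $s_j(a+u)$ has a non-zero K\"unneth component proportional to $u^j$. For $z=[B]\times[\mathrm{pt}]$ we have $\langle s_n(a+u),z\rangle=\int_Pa^{k+n}>0$.

Theorem~\ref{T:general} gives a map $(f,f_1):N\to B\times\mathbb{C}P^n$ that sends $[N]$ to $(\deg f)\,z$, with $\deg f>0$. It also gives a compatible symplectic form $\Omega$ on $P_f$ in the class $a_f+p^*f_1^*u$. Expand a characteristic number of $(P_f,[\Omega])$ in powers of $f_1^*u$ and integrate along the fibres. Each term is the value on $(\deg f)\,z$ of a class $x\times u^j$ with $x\in H^*(B;\R)$. The terms with $j>0$ vanish. The term with $j=0$ is $\deg f$ times the corresponding number of $(P,a)$.
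\end{proof}

\appendix

\section{Surface bundles through prescribed homology classes}\label{A:bundles}

We derive Proposition~\ref{P:sweep} from the Madsen--Weiss theorem with a background space. Since $B$ need not be simply connected, we use the version in \cite{GRW}.

Let $\theta:BSO(2)\times B\to BO(2)$ be the evident map. Up to contractible choice, a $\theta$-structure on a surface is an orientation together with a map to $B$. Let $\mathcal N$ be the moduli space of compact, connected, oriented surfaces with one parametrized boundary circle and with a map to $B$ that sends the boundary to $b_0$ and is surjective on fundamental groups. The space $\mathcal N$ is non-empty, because $\pi_1(B)$ is finitely generated. Gluing on a two-holed torus mapped to $b_0$ defines a map $\mathcal N\to\mathcal N$. The $\theta$-structure on this piece is admissible in the sense of \cite{GRW}. Let $\mathcal N_\infty$ be the homotopy colimit of the iterates of this map.

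\begin{ttheorem}[Galatius and Randal-Williams {\cite[Theorem 1.5]{GRW}}]
The Pontryagin--Thom map $\mathcal N_\infty\to\Omega^\infty MT\theta$ induces an isomorphism in homology.
\end{ttheorem}

\begin{proof}[Proof of Proposition~\ref{P:sweep}]
Let $x\in H^{d+2}(B;\Q)$ with $d\ge1$. The Thom isomorphism turns $x$ into a class in $H^d(MT\theta;\Q)$, and hence into a class $\kappa_x$ on $\Omega^\infty MT\theta$. Cap off the universal surface bundle over $\mathcal N$ by a trivial disc bundle mapped to $b_0$. By the construction of the Pontryagin--Thom map \cite{GMTW}, the pullback of $\kappa_x$ to $\mathcal N$ is the fibre integral of the pullback of $x$.

The rational cohomology of each component of $\Omega^\infty MT\theta$ is the free graded-commutative algebra on $H^{>0}(MT\theta;\Q)$. So, by the theorem, $x\mapsto\kappa_x$ embeds $H^{d+2}(B;\Q)$ in the cohomology of any fixed component of $\mathcal N_\infty$. Dually, that component has rational homology classes $y_i$ with $\langle\kappa_x,y_i\rangle=\langle x,z_i\rangle$ for all $x$.

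These finitely many classes come from a finite connected complex mapping to one stage $\mathcal N$ of the colimit. Thicken the complex to a compact manifold $C$ and pull back the capped universal bundle. Smooth the bundle and its map to $B$, keeping the map constant on the discs. This is the required marked surface bundle. The identity extends from rational to real classes $x$ by linearity.
\end{proof}

\end{document}
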